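\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\title{Endomorphism algebras of motives of type $(n,0,\ldots,0,n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\C{\mathbf{C}}
\def\P{\mathbf{P}}
\def\F{\mathbf{F}}
\def\Qb{\overline{\Q}}
\def\cF{\mathcal{F}}
\def\bF{\overline{\mathcal{F}}}
\def\cG{\mathcal{G}}
\def\cO{\mathcal{O}}
\def\eps{\varepsilon}
\def\op{\mathrm{op}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\maketitle

Totaro determined the endomorphism algebras of the simple polarizable
$\Q$-Hodge structures with Hodge numbers $(n,0,\ldots,0,n)$
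\cite[Theorem 3.1]{Totaro}, extending the classification by Albert and
Shimura for abelian varieties \cite{Shimura}. Such an algebra $L$ is a
division algebra with a positive involution. If $F$ is the maximal totally
real subfield of its center, then
\begin{equation}\label{bounds}
[L:\Q]\ \text{ divides }\ 2n,\qquad [F:\Q]\ \text{ divides }\ n.
\end{equation}
For a given $L$ there are no other conditions once $n$ is large.

In weight 1, all these Hodge structures come from algebraic varieties. In
weight at least 2 only countably many do, because Griffiths transversality
prevents them from moving in families. Totaro's existence proof takes a very
general point of a period domain. Outside the case of complex
multiplication (CM), it therefore leaves open which algebras occur in
geometry.

This paper proves the existence half of the classification for motives,
when $n$ is large and $L$ is a {\it Schur algebra}, that is, the
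endomorphism algebra of an irreducible rational representation of a finite
group. Every abelian number field and every quaternion division algebra over
$\Q$ is a Schur algebra. We attach to $L$ an explicit positive integer
$\delta$ and show the following (Theorem \ref{main}). {\it For every weight
$w\geq 2$ and every sufficiently large $n$ such that $\delta[L:\Q]$ divides
$2n$, there is a motive over $\Qb$ of weight $w$, with Hodge numbers
$(n,0,\ldots,0,n)$, whose endomorphism algebra is exactly $L$.} The motive
is cut out by an algebraic correspondence, and its 2-adic Galois
representation acquires no further endomorphisms over any number field.

For many algebras, including examples of all four of Albert's types, the
divisibility condition is precisely \eqref{bounds}. For these algebras and
large $n$, the classification for motives is thus the same as for abstract
Hodge structures (Corollary \ref{sharp}).

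One would like to know whether the whole of Totaro's list is realized by
Hodge structures that come from geometry. We fall short of that in three
ways. Small values of $n$, and those excluded by $\delta$, are not treated.
Neither are algebras outside the Schur class, such as non-abelian fields.
Finally, what we compute is the endomorphism algebra of the motive, for
algebraic or for absolute Hodge correspondences. The Hodge structure has the
same endomorphism algebra if Hodge classes are absolute Hodge, but we do not
prove this. As Totaro points out, even to show that the Hodge structure of a
non-CM modular form of weight 3 is not of CM type is an irrationality
problem for periods.

The geometric examples known earlier are of a few kinds. Effective Hodge
structures of CM type come from geometry, by Abdulali \cite{Abdulali}, and
Arapura realized arbitrary Hodge numbers without prescribing the
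endomorphisms \cite{Arapura}. The motive of a newform has rank 2 over its
Hecke field; its endomorphisms are studied in \cite{GGQ}. Some motives of
rank 4 with quaternion multiplication appear in \cite{ALLL}. The closest
result is Scholl's. Using three noncongruence subgroups of the modular group,
he found in each odd weight $w\geq 3$ motives of our type, with $2n=w-1$,
whose Galois image is open in the group of symplectic similitudes
\cite{Scholl06}. In particular they have $L=\Q$. On the abstract side,
Flapan has computed Hodge groups for these Hodge numbers \cite{Flapan}.

Our motives also come from noncongruence subgroups, and we follow Scholl in
using vanishing cycles at a bad prime \cite{Scholl96}. The idea of bounding
endomorphisms by reducing modulo 2 and using a large Galois group on branch
points is due to Zarhin, for hyperelliptic Jacobians \cite{Zarhin}. We
choose a Belyi map for which, at each place over one prime $p$, a few of
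the cusps collide. Each place gives a small summand of the cohomology that
every endomorphism preserves. The Galois group permutes the cusps highly
transitively, and this takes the place of the monodromy of a family: the
small summands span the cohomology, and their relative position modulo 2
determines the endomorphisms.

\section{Notation}
\label{notation}

Fix $\Qb\subset\C$. A {\it motive} $M$ is a smooth projective variety over
$\Qb$ together with an idempotent algebraic correspondence, with rational
coefficients and modulo homological equivalence. An open subgroup of
$\Gal(\Qb/\Q)$ acts on the 2-adic realization $M_2$. Write
$\End_{\Gal}(M_2)$ for the algebra of endomorphisms that commute with some
open subgroup. With $\End_{\mathrm{AH}}$ denoting absolute Hodge
endomorphisms \cite{DeligneAH}, we have
\begin{equation}\label{ends}
\End(M)\otimes\Q_2\subset \End_{\mathrm{AH}}(M)\otimes\Q_2
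\subset\End_{\Gal}(M_2).
\end{equation}

A division algebra $L$ over $\Q$ is a Schur algebra if and only if some
finite subgroup $G\subset GL_r(L)$ spans $M_r(L)$ over $\Q$. A reference is
Yamada \cite{Yamada}. Such an algebra has a positive involution, so
$L\cong L^{\op}$. Let $W=L^r$, a right $L$-vector space, and write $W^g$ for
the subspace fixed by $g$. Define
$$\delta(G)=\gcd\{\,2\dim_L W^g,\ \ r-\dim_L W^{g^2}\ :\ g\in G\,\}.$$
This number divides $2r$.

Let $V$ be the first cohomology of the Legendre family of elliptic curves
over the line $\P^1-\{0,1,\infty\}$ with coordinate $\lambda$. The local
system $V/2$ is constant. In a suitable basis, the monodromies at $0$ and $1$
are $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\-2&1\end{smallmatrix}\right)$, and the
monodromy at $\infty$ is $-1$ times a nontrivial unipotent. In particular,
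the invariant lines at $0$ and $1$ are distinct modulo 2. Put
$V_k=\Sym^kV$.

A {\it cover} always means a finite \'etale morphism. Let $Y$ be a connected
cover of $\P^1-\{0,1,\infty\}$, and let $\rho$ be an irreducible rational
representation of a finite quotient of $\pi_1Y$. For $k\geq 1$, the
parabolic cohomology
$$\mathrm{im}\big(H^1_c(Y,V_k\otimes\rho)\to H^1(Y,V_k\otimes\rho)\big)$$
is the realization of a motive of Hodge type $\{(k+1,0),(0,k+1)\}$, on which
$\End(\rho)$ acts. Indeed, Scholl attached such a motive to any subgroup of
finite index in $SL_2(\Z)$, as a summand of a Kuga-Sato variety
\cite{Scholl90,Scholl96}. One takes a small normal subgroup of $\pi_1Y$ and
applies an idempotent in the group algebra of the quotient.

We use the following facts about tame reduction
\cite[Expos\'e XIII]{SGA1}, \cite[Expos\'es I, XIII]{SGA7}. Let
$Y=\P^1-\Sigma$ over $\Qb$, and let $v$ be a place of $\Qb$ over an odd
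prime $p$, with $v(p)=1$. For a component $C$ of the stable reduction of
$(\P^1,\Sigma)$, let $C^\circ$ be the complement of the nodes and marked
points. A cover of $Y$, or a lisse $\Z_2$-sheaf $\cF$, whose geometric
monodromy group has order prime to $p$ has a tame reduction to each
$C^\circ$. The reductions $\cF_C$ are the nearby cycles of $\cF$ away from
the nodes. At a node, the nearby cycles are the cohomology of the procyclic
tame inertia group $I$ of the node. Nearby cycles commute with $j_!$ and
$Rj_*$ at the marked points. Hence there is an exact sequence
\begin{equation}\label{nearby}
\bigoplus_C H^1_c(C^\circ,\cF_C)\to H^1_c(Y,\cF)\to
\bigoplus_{\text{nodes}}H^1(I,\cF),
\end{equation}
and there are restriction maps $H^1(Y,\cF)\to H^1(C^\circ,\cF_C)$. The
composite from $C$ to $C'$ is zero if $C\neq C'$, and forgets supports if
$C=C'$. If $\cF$ is defined over a number field, these maps commute with an
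open subgroup of the decomposition group. {\it Weights} at $v$ refer to the
eigenvalues of a lift of Frobenius, and we use Deligne's purity theorem for
curves \cite[Th\'eor\`eme 3.2.3]{WeilII}.

\section{A family of Belyi maps}

Let $p\geq 5$ be prime, let $a=pa_1$ with $a_1\geq 3$ prime to $p$, and let
$b>a$ be prime to $a!$. Put $N=a+b$. Identify $\P^1$ with the closure of the
line $ax+by=N$, and consider the functions
$$z=x^ay^b,\qquad \lambda=\frac{(z+1)^2}{4z}.$$
We have $dz/z=a(1/x-1/y)\,dx$. So apart from its zeros and its pole, $z$ has
one critical point $d=(1,1)$, a double root of $z=1$. Let
$$Z_+=z^{-1}(1)-\{d\},\qquad Z_-=z^{-1}(-1),\qquad Z=Z_+\cup Z_-.$$
The sets $Z_+$ and $Z_-$ have $N-2$ and $N$ elements. Let $\Sigma$ consist
of $Z$ and the four points $d$, $x=0$, $y=0$, $\infty$. Then $\lambda$ makes
$Y=\P^1-\Sigma$ a cover of $\P^1-\{0,1,\infty\}$, with Euler characteristic
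$-2N$. It sends $Z_+$ to $1$ and $Z_-$ to $0$, with ramification index 2.

Let $v$ be a place over $p$. Call a point of $Z\cup\{d\}$ {\it inner} if
$v(x)\geq 0$ there, and {\it outer} otherwise. A {\it cluster} is the set of
inner points with a given residue of $x$. A cluster is {\it ordinary} if it
does not contain $d$. We write $\eps$ for a sign.

\begin{lemma}\label{reduction}
(a) The inner points with $z=\eps$ form $a_1$ clusters, whose residues are
the solutions of $x^{a_1}=\eps$. An ordinary cluster has $p$ points, whose
differences have valuation $1/(p-1)$. Its stabilizer in the decomposition
group acts on it through the affine group of $\F_p$. The remaining cluster
consists of $d$ and $p-2$ points of $Z_+$, with differences of valuation
$1/(p-2)$.

(b) Outer points have $v(y)=a/b$. Fix an outer point $s_0\in Z_+$ and put
$t=y/y(s_0)$. The outer points of $Z_\eps$ reduce bijectively to the
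solutions of $t^b=\eps$, and inertia permutes them through a $b$-cycle.

(c) The ramification index of $\Q(Z)$ at $v$ is $b(p-1)(p-2)$ times a power
of $p$.
\end{lemma}

\begin{proof}
Since $y=1+a(1-x)/b$, we have $z-\eps\equiv(x^{a_1}-\eps)^p$ modulo
$p\Z_p[x]$. This gives the clusters and their sizes. At an inner point
$(x_0,y_0)$, write $z(x_0+u)-z(x_0)=\sum c_iu^i$. Then $v(c_i)\geq 1$ for
$i<p$, and $c_p$ is a unit.

In an ordinary cluster, $c_1=\pm a(1/x_0-1/y_0)$ has valuation 1. After
scaling $u$ by $p^{1/(p-1)}$, the equation for the cluster reduces to
$u^p=cu$ with $c\neq 0$. Its roots form a line over $\F_p$. So the cluster
is canonically an affine line over $\F_p$, and the linear part of the action
of inertia is a tame character of order $p-1$. At $d$ we have $c_1=0$, and
$c_2=-aN/2b$ has valuation 1. The other points of that cluster satisfy
$u^{p-2}=c\neq 0$ after scaling and reduction. Inertia acts on them by a
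tame character of order $p-2$.

At an outer point, $av(x)+bv(y)=0$ gives $v(y)>0$. Then $ax=N-by$ is a unit,
so $v(x)=-1$ and $v(y)=a/b$. The polynomial $z$ in $t$ reduces to $t^b$.
Since $a$ is prime to $b$, inertia acts by a tame character of order $b$.
This proves (b). The common kernel of the three kinds of character acts on
$Z$ through a $p$-group, which gives (c).
\end{proof}

The stable reduction of $(\P^1,\Sigma)$ is now clear. It contains a chain of
three components $C_x$, $C_\infty$, $C_t$, with coordinates $x$, $y$, $t$.
The two nodes of the chain have thickness $1$ and $a/b$. The marked points
are $x=0$ on $C_x$, the point $\infty$ on $C_\infty$, and $y=0$ together
with the outer points on $C_t$. In addition, each cluster gives a component
attached to $C_x$, which we also call a cluster.

The zeros and poles of $z$ on the stable model are disjoint, so $z$ and
$\lambda$ extend to morphisms on it. The map $\lambda$ is nonconstant on
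$C_x$ and $C_t$, and avoids $0,1,\infty$ on $C_x^\circ$ and $C_t^\circ$. It
contracts $C_\infty$ to $\infty$ and each cluster to $0$ or $1$.

\begin{lemma}\label{galois}
Fix $a$. For $b$ sufficiently large, the image of $\Gal(\Qb/\Q)$ in the
permutations of $Z$ contains $\Alt(Z_+)\times\Alt(Z_-)$.
\end{lemma}

\begin{proof}
The outer points of $Z_\eps$ lie in one orbit. If there is another orbit,
then some point $(x,y)\in Z_\eps$ has degree at most $a$. Its logarithmic
heights satisfy
$$b\,h(y)=a\,h(x)\leq a\big(h(y)+\log 2N\big).$$
So $h(y)\leq a\log(2N)/(b-a)$. For large $b$, Northcott's theorem forces $y$,
and hence $x$, to be a root of unity. Then $ax+by=a+b$ gives $(x,y)=d$, a
contradiction. Thus the action on $Z_\eps$ is transitive.

The $a!$-th power of a suitable element of inertia acts on $Z_\eps$ as a
$b$-cycle with $a$ or $a-2$ fixed points. Since $b$ is prime to $|Z_\eps|$
and exceeds $|Z_\eps|/2$, the action is primitive. A primitive group that
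contains a cycle with at least three fixed points contains the alternating
group \cite[Corollary 1.3]{Jones}. Finally, $\Alt(Z_+)$ and $\Alt(Z_-)$ are
non-isomorphic simple groups, and Goursat's lemma applies.
\end{proof}

So, for large $b$, we can choose the place $v$ to put a bounded number of
given points of $Z_+$ and $Z_-$ in any positions allowed by
Lemma \ref{reduction}. We do this without further comment.

\section{Flat families of points}
\label{flat}

This section proves a substitute for Hilbert's irreducibility theorem for
the points of $Z$. We start from the following data.
\begin{itemize}
\item A finite group $G'$ with generators $g_1,\ldots,g_\kappa$, where
$\kappa\geq 3$, $g_1\cdots g_\kappa=1$, and $g_1=g_2=\omega$.
\item A finite $\F_2[G']$-module $D$ on which $\omega-1$ is invertible, with
$H^1(G',D)=0$.
\end{itemize}

We first choose $p$, $a$ and a progression for $b$. Let $B=2|D||G'|$, and
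fix a prime $p>\kappa+4$ with $p\equiv 1\pmod B$. The number of Galois
covers of degree at most $B$ of the complement of $\kappa+3$ points in
$\P^1$, counted with their group actions, is bounded independently of the
points. So there is an even integer $f_0$ with the following property. If
$\sigma\in\Gal(\Qb/\Q)$ fixes those points, then $\sigma^{f_0}$ lifts to a
semilinear automorphism of each such cover which commutes with the covering
group. Let $f$ be a multiple of $f_0\,p!\,B!$. Put
$$q=p^f,\qquad a=p\,\frac{q-1}{2},\qquad
b_0=\frac{q^{\ell'}-1}{q-1},\qquad b=b_0(1+j\,a!),$$
where $\ell'>a$ is prime and $j$ is a large integer. Every prime factor of
$b_0$ is at least $\ell'$, so $b$ is prime to $a!$.

Consider tame, geometrically connected Galois covers of the complement of at
most $\kappa+4$ points in the line over a finite field. If the degree is
bounded and the field is large, then every conjugacy class is the Frobenius
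class of a rational point, by Chebotarev's theorem. We take $f$ so large
that this holds over $\F_q$ in degree at most $2B$. We then take $\ell'$ so
large that it holds over $\F_{q^{\ell'}}$ in degree at most $(q-1)B$.

Choose $\kappa-1$ points of $Z_+$. Let $S_0$ consist of these points
together with $d$, $x=0$, $y=0$ and $\infty$, and put $U_0=\P^1-S_0$. By
Riemann's existence theorem there is a connected $G'$-cover of $U_0$ with
monodromy $g_1$ at $d$, monodromies $g_2,\ldots,g_\kappa$ at the chosen
points, and trivial monodromy at the other three. Through this cover, $D$
becomes a sheaf on $U_0$.

Let $S_1\subset Z-S_0$ be a further set of points, and put
$$S=S_0\cup S_1,\qquad U=\P^1-S,\qquad J_\eps=Z_\eps-S,\qquad
J=J_+\cup J_-.$$
A place over $p$ is {\it admissible} if all points of $S\cap Z$ are outer.
Let $X$ be a cover of $U$ whose monodromy group has order prime to $p$. At
an admissible place, the reduction of $X$ to $C_x$ is \'etale over the
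residue of each ordinary cluster. This identifies the fibers of $X$ over the
points of that cluster with each other. We call a family of points
$\tau_s\in X_s$, for $s\in J_\eps$, {\it flat} if it respects these
identifications at all admissible places.

\begin{lemma}\label{hilbert}
Suppose that $b$ is sufficiently large in terms of the data above and
$|S_1|$.

(a) Let $X$ be the cover of $U_0$ associated to a finite $G'$-set. Every
flat family in $X$ over $J_\eps$ comes from a section of $X$.

(b) A $D$-torsor on $U_0$ with a flat family over $J_\eps$ is trivial.

(c) If $S_1\subset Z_+$, then a $D$-torsor on $U$ with a flat family over
$J_+$ is trivial.
\end{lemma}

It will matter that $a$ and $b_0$ were chosen independently of $|S_1|$.

\begin{proof}
We begin with an observation about a flat family $(\tau_s)$ in a cover $X$
of $U_0$ or $U$.

\smallskip
$(*)$ {\it Suppose that $\sigma\in\Gal(\Qb/\Q)$ fixes $s,s'\in J_\eps$ and
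has a semilinear lift to $X$ which fixes $\tau_s$. Then the lift fixes
$\tau_{s'}$.}
\smallskip

Indeed, choose a place $v$ at which $s$ and $s'$ lie in one ordinary cluster
and the points of $S\cap Z$ and $\sigma^{-1}(S\cap Z)$ are outer. Both $v$
and $\sigma v$ are admissible. At $v$, the point $\tau_s$ is identified with
$\tau_{s'}$. So at $\sigma v$ it is identified with $\sigma\tau_{s'}$, and
flatness gives $(*)$.

For (a) and (b), the cover $X$ is associated to a Galois cover
$\widetilde X$ of $U_0$ with group $\Gamma\subset D\rtimes G'$; in case (a),
$\Gamma=G'$. We use two places, each with a component $C$ of the reduction,
a finite field $\F$, and an element $\sigma$ of the decomposition group.

At the first place, the points of $S_0\cap Z$ lie in distinct ordinary
clusters with residues in $\F_p$, and $S_1$ is outer. This is possible
because all elements of $\F_p$ are squares in $\F_q$. Take $C=C_x$ and
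$\F=\F_q$. Let $\sigma$ be the $f$-th power of a lift of the Frobenius
of $\F_p$.

At the second place, the points of $S_0\cap Z$ are outer, with residues of
$t$ in $\mu_{b_0}\cap\F_{p^{\ell'}}$. That group has at least
$(p^{\ell'}-1)/(p-1)$ elements. The points of $S_1$ are outer, with residues
outside $\pm\mu_{b_0}$. Take $C=C_t$ and $\F=\F_{q^{\ell'}}$. Let $\sigma$ be
the $f$-th power of a lift of the Frobenius of $\F_{p^{\ell'}}$ which fixes
the base point $s_0$. Such a lift exists since inertia is transitive on the
outer points of $Z_+$.

In both cases, reduce $\widetilde X$ over the complement in $C$ of the
reductions of $S_0$. By the choice of $f$, the element $\sigma$ has a lift
to $\widetilde X$ which commutes with $\Gamma$ and preserves each component
of this reduction. So a component becomes a geometrically connected Galois
cover over $\F$, with some group $\Gamma_C\subset\Gamma$. We claim that {\it
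every element of $\Gamma_C$ has a fixed point on the fiber of $X$}.

The inertia group at the origin of $C$ (the point $x=0$ or $y=0$) lies in
$\Gamma_C\cap D$. The inertia group at the branch point belonging to $g_2$
shows that $\Gamma_C$ contains an element with no nonzero fixed vector in
$D$. Hence $\Gamma_C\cap D$ lies in the commutator subgroup of $\Gamma_C$.
Thus all abelian subcovers are unramified at the origin, and our cover is
geometrically disjoint from the Kummer covers of $C$.

Apply Chebotarev's theorem to the compositum with the Kummer cover of degree
$2$ in the first case, and of degree $q-1$ in the second. We find that every
class in $\Gamma_C$ is the Frobenius class of an $\F$-point with
$x^{a_1}=\eps$, respectively with $t\in\eps\mu_{b_0}$. Such a point is the
reduction of a point of $J_\eps$ fixed by $\sigma^p$. In the second case this
follows from Lemma \ref{reduction}(b). In the first it follows from Lemma
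\ref{reduction}(a), because the $p$-th power of an affine transformation of
$\F_p$ has a fixed point.

Choose such a point $s$ with trivial Frobenius class. Then $\sigma^p$ fixes
$\tau_s$. By $(*)$, it fixes $\tau_{s'}$ for every other such point $s'$. So
the $p$-th power of every element of $\Gamma_C$ has a fixed point. The claim
follows, as $p$ does not divide $|\Gamma|$.

For (a), any two points of $J_\eps$ lie in one ordinary cluster at some
admissible place. So all the $\tau_s$ lie in one component of $X$, and we
may assume that $X$ is connected. At the first place the branch points have
distinct reductions, and so $\Gamma_C=G'$. A transitive action of a finite
group in which each element has a fixed point has degree 1. This proves (a).

For (b), a nonzero translation has no fixed point, so the claim gives
$\Gamma_C\cap D=0$. From the second place, we see that the torsor is
unramified at $y=0$. The remaining branch points have distinct reductions at
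the first place, so there $\Gamma_C=\Gamma$. Thus $\Gamma\cap D=0$, and the
torsor comes from $H^1(G',D)=0$.

For (c), it suffices by (b) to show that the torsor $X$ is unramified at
each $s_1\in S_1$. Choose a place at which $s_1$ lies in an ordinary cluster
and the other points of $S\cap Z$ are outer. Let $K$ be the field generated
by $Z$ over the inertia field. Its valuation ring is strictly henselian, and
its ramification index $e$ is given by Lemma \ref{reduction}(c).

The stable reduction of $(\P^1,S)$ is the chain $C_x,C_\infty,C_t$. In the
normalized valuation of $K$, its nodes have thickness $e$ and $ea/b$. Both
are multiples of $p-1$ and hence of $B$. So the twisted curve with
stabilizers $\mu_B$ at the nodes and marked points is defined over the
valuation ring of $K$. Over the valuation ring of $\Qb$, the cover $X$
extends to an \'etale cover of this twisted curve \cite{ACV}. \'Etale covers
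of it depend only on the closed fiber, by proper base change. Hence $X$
descends to $K$, as a cover which is \'etale over the smooth locus of the
stable model away from the marked sections.

Let $s'\neq s_1$ be in the cluster of $s_1$, and let $s\in J_+$ be in another
ordinary cluster. All points of $X_s$ are $K$-rational. So $\tau_{s'}$ is
$K$-rational, by $(*)$. If $X$ were ramified at $s_1$, its local monodromy
would be a nonzero translation. Near the reduction of $s_1$, the cover would
then be a disjoint union of copies of the double cover $\sqrt{x-x(s_1)}$. But
$x(s')-x(s_1)$ has the odd valuation $e/(p-1)$ in $K$. So $X_{s'}$ would
have no $K$-rational point, a contradiction.
\end{proof}

\section{Endomorphism algebras}

\begin{theorem}\label{main}
Let $L$ be a division algebra over $\Q$, and let $G\subset GL_r(L)$ be a
finite subgroup which spans $M_r(L)$ over $\Q$. Let $w\geq 2$. For every
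sufficiently large multiple $m$ of $\delta(G)$, there is a motive $M$ over
$\Qb$ of weight $w$ with Hodge numbers $(n,0,\ldots,0,n)$, where
$2n=m[L:\Q]$, such that
$$\End(M)=\End_{\mathrm{AH}}(M)\cong L,\qquad
\End_{\Gal}(M_2)\cong L\otimes\Q_2.$$
\end{theorem}

\begin{proof}
Put $k=w-1$, so that $k\geq 1$.

\medskip
{\it Step 1: the finite group.}
Choose a prime $\ell\geq 5$ with $\ell\equiv 1\pmod{|G|}$. Let $\mathrm{St}$
be the standard representation of the symmetric group $\mathfrak S_\ell$, of
dimension $\ell-1$. Then $G\times\mathfrak S_\ell$ acts on
$W'=W\otimes\mathrm{St}$, which has $L$-dimension $r'=(\ell-1)r$. The
subgroup $G\times\Alt(\ell)$ spans $A=M_{r'}(L)$.

If $\pi$ has cycles of lengths $n_i$, then the fixed space of $(g,\pi)$ has
dimension $\sum_i\dim_LW^{g^{n_i}}-\dim_LW^g$. For $\pi$ of cycle type
$(\ell)$, $(\ell-2,1,1)$ or $(\ell-2,2)$, this is
$$0,\qquad 2\dim_LW^g,\qquad \dim_LW^{g^2},$$
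respectively. Only the third kind of permutation is odd. We use it in pairs
$(g,\pi),(1,\pi)$, with total $\dim_LW^{g^2}+r$. These totals and the
numbers $2\dim_LW^g$ generate $\delta(G)\Z$. The elements of the first kind
generate $G\times\Alt(\ell)$.

Let $\omega=(1,\pi)$ for an $\ell$-cycle $\pi$. By the last paragraph, for
each class of $m$ in $\delta(G)\Z/r'\Z$ we can choose $g_1,\ldots,g_\kappa$,
with product 1 and $g_1=g_2=\omega$, which generate a group $G'$ containing
$G\times\Alt(\ell)$ and satisfy
\begin{equation}\label{class}
\sum_i\dim_L (W')^{g_i}\equiv -m\pmod{r'}.
\end{equation}
There are finitely many classes, so we fix one.

Let $\cO$ be the image of $\Z_2[G']$ in $A\otimes\Q_2$, viewed as a left
$G'$-module. Let $D$ be the dual of $(\cO/2)^{k+1}$. As an
$\Alt(\ell)$-module, $D$ has all composition factors equal to the
irreducible module $\mathrm{St}/2$. On that module $\omega-1$ is invertible.
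It is a summand of $\F_2^\ell$, and
$$H^1(\Alt(\ell),\F_2^\ell)=\Hom(\Alt(\ell-1),\F_2)=0.$$
So $H^0$ and $H^1$ of the normal subgroup $\Alt(\ell)$ with values in $D$
vanish, and $H^1(G',D)=0$. We can therefore use the notation of section
\ref{flat}. We take $S_1\subset Z_+$ with $|S_1|<2(k+1)b_0\,a!$.

\medskip
{\it Step 2: the motive.}
Let $\chi\colon\pi_1Y\to\{\pm1\}$ be the character for which the local
monodromy of $V_k\otimes\chi$ is unipotent at the points of $S-\{d\}$, and
is $-1$ times a unipotent at the points of $J$. The sign at $d$ is then
determined, and will not matter. Let $M$ be the motive of the parabolic
cohomology of $V_k\otimes\chi\otimes W'$ on $Y$. It has the required weight
and Hodge type, and $L^{\op}\cong L$ acts on it.

There are no local invariants at $d$ or at the points of $J$. At the other
points, $V_k\otimes\chi$ has a single unipotent Jordan block. The Euler
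characteristic formula gives
$$\dim_LM=2N(k+1)r'-(3+|S_1|)\,r'-\sum_i\dim_L(W')^{g_i}.$$
Here $N$ runs through the large terms of a progression with difference
$b_0\,a!$. By \eqref{class} and the range allowed for $|S_1|$, we obtain
every large $m$ in the given class.

Consider the $\Z_2$-sheaf $\cF=V_k\otimes\chi\otimes\cO$ on $Y$. Its
monodromy group has order prime to $p$. Let $H$ be the parabolic cohomology
of $\cF\otimes\Q_2$, and let $E=\End_{\Gal}(H)$. Right multiplication gives
a map $A^{\op}\otimes\Q_2\to E$, and $M_2$ is the image of a primitive
idempotent of $A$. The map is injective, because $A$ is simple and acts on
the nonzero rational cohomology. By \eqref{ends}, it remains to prove that
it is surjective.

The reduction $\bF=\cF/2=(V_k/2)\otimes(\cO/2)$ extends to $U_0$. It has no
nonzero global sections, and its dual is $D$. Since $V_k/2$ is constant,
\begin{equation}\label{endbar}
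\End(\bF)=\End(V_k/2)\otimes(\cO/2)^{\op}.
\end{equation}

\medskip
{\it Step 3: the lattices of the clusters.}
Let $\Lambda=H^1(\P^1-J,j_!\cF)$, where $j_!$ denotes extension by zero.
Then $\Lambda\otimes\Q_2=H^1_c(Y,\cF)\otimes\Q_2$. The group $H^1(Y,\cF)$ is
torsion-free, and the image $H_0$ of $\Lambda$ in it is a lattice in $H$. A
class in $H^1(Y,\cF)$ has a {\it residue} in $\bF_s$ at each $s\in J$,
obtained by reducing modulo 2 and evaluating on a generator of inertia.
Since $\P^1-J$ is affine and $H^2_c(U,\bF)=0$, the residues give an exact
sequence
\begin{equation}\label{res}
0\to H^1_c(U,\bF)\to\Lambda/2\to\bigoplus_{s\in J}\bF_s\to 0.
\end{equation}

Let $v$ be admissible, let $C$ be one of its clusters, and let $J_C$ be the
set of points of $J$ in $C$. Define
$$P_C=H^1(C-J_C,j_!\cF_C),\qquad P_v=\bigoplus_C P_C,$$
where we extend by zero at the node and at $d$. The groups $H^0$ and $H^2$
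of such an extension by zero vanish. So $P_C$ is torsion-free and is an
exact functor of $\cF_C$. Nearby cycles give maps
$P_C\to\Lambda\to H^1(C^\circ,\cF_C)$.

Suppose that $C$ contains $d$. Then $\bF_C$ extends to the complement of $d$
and the node, with monodromy a generator of a conjugate of
$\langle\omega\rangle$. It has no cohomology there, and no local cohomology
at those two points. So $P_C=H^1(C^\circ,\cF_C)$, and residues identify
$P_C/2$ with $\bigoplus_{s\in J_C}\bF_s$.

Suppose that $C$ is ordinary. Then $\bF_C$ is constant. Residues identify
$H^1(C^\circ,\cF_C)/2$ with $\bigoplus_{s\in J_C}\bF_s$, and $P_C/2$ with
the families of sum zero. For $\eta$ in the stalk of $\cF_C$, the cocycle
$g\mapsto(g-1)\eta/2$ gives a class killed by 2. The local monodromy at each
$s\in J_C$ is $-1$ modulo 4, since $\lambda$ has ramification index 2 there.
So all residues of this class equal $\eta$. As $|J_C|=p$ is odd, the
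constant families are complementary to those of sum zero. Also, the
monodromy at the node has no invariants, so $P_C$ injects into
$H^1(C^\circ,\cF_C)$. By Nakayama's lemma, that group is the direct sum of
$P_C$ and these torsion classes.

It follows that $P_v$ embeds in $H_0$, and that restriction to the clusters,
modulo torsion, is a projection $e_v\colon H_0\to P_v$. Residues are
injective on $P_v/2$. Moreover, for $\xi\in H_0$:

\smallskip
$(**)$ {\it $e_v\xi$ lies in $2P_v$ if and only if the residues of $\xi$ are
constant on each ordinary cluster of $v$ and zero on the remaining cluster.}

\medskip
{\it Step 4: these lattices span.}
Let $\Lambda_\eps\subset\Lambda$ be the sum of the $P_C$ for all ordinary
clusters in $Z_\eps$, at all admissible places. Let $\overline\Lambda_\eps$
be its image in $\Lambda/2$. We show that:
\begin{itemize}
\item[(i)] $\overline\Lambda_+$ contains $H^1_c(U,\bF)$;
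\item[(ii)] $\Lambda=\Lambda_++\Lambda_-$;
\item[(iii)] $\overline\Lambda_-\cap H^1_c(U,\bF)$ maps onto
$H^1_c(U_0,\bF)$.
\end{itemize}
By Poincar\'e duality, the dual of $\Lambda/2$ is the relative group
$H^1(U,J;D)$. It classifies $D$-torsors $X$ on $U$ with points
$\tau_s\in X_s$ for $s\in J$. The dual of $P_C/2\to\Lambda/2$ is restriction
to the affine line $C-\{\text{node}\}$, relative to $J_C$. So $(X,\tau)$
annihilates $\overline\Lambda_\eps$ exactly when $\tau$ is flat over
$J_\eps$.

If $\tau$ is flat over $J_+$, then $X$ is trivial by Lemma \ref{hilbert}(c).
This proves (i). If $\tau$ is also flat over $J_-$, then $\tau=0$ by Lemma
\ref{hilbert}(a), as $D$ has no nonzero sections. This proves (ii), by
Nakayama's lemma.

For (iii), let $X$ be a torsor on $U_0$ which annihilates
$\overline\Lambda_-\cap H^1_c(U,\bF)$, and choose any points $\tau_s$. The
functional $(X,\tau)$ on $\overline\Lambda_-$ factors through the residue
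map. So we can change $\tau$ to make it zero. Then $X$ is trivial by Lemma
\ref{hilbert}(b).

\medskip
{\it Step 5: $E$ commutes with each $e_v$.}
We compute the weights in \eqref{nearby}, with rational coefficients. On
$C_x^\circ$ and $C_t^\circ$, the sheaf $\cF_C$ is pure of weight $k$. At
each puncture its local invariants have weight 0, since they come from the
invariant line of $V_k$. So $H^1_c$ has only the weights $0$ and $k+1$.

The other components, and all the nodes, map to $\lambda=0$, $1$ or
$\infty$. There $V$ is an extension of $\Z_2(-1)$ by $\Z_2$, up to a
quadratic twist. So $\cF$ has a filtration $\cF^0\subset\cdots\subset\cF^k$
with quotients $\cG(-i)$, where $\cG$ has finite monodromy. In particular,
the nodes contribute only even weights. On $C_\infty$ the sheaf $\cG$ is
unramified at the marked point, by the choice of $\chi$. Thus it is a tame
sheaf on a multiplicative group, and $H^1_c(C_\infty^\circ,\cG)$ has weight
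0. So $C_\infty$ also contributes only even weights.

On a cluster $C$, the sheaf $\cG$ has no local invariants at any puncture.
So its $H^1$ is pure of weight 1, and the $i$-th graded piece of $P_C$ has
weight $2i+1$. Let $\nu$ be the logarithm of the unipotent action of inertia
at $v$. On $\cF_C$ it is a nonzero multiple of the logarithm of the
monodromy of $V_k$ at $\lambda(C)$, because $\lambda-\lambda(C)$ has
positive valuation along $C$. Therefore, for $1\leq i\leq k$, the map
induced by $\nu$ from the $i$-th graded piece of $P_C$ to the $(i-1)$-st is
a nonzero scalar times the identification of both with $H^1(C-J_C,j_!\cG)$.

We see that $\ker e_v$ has no part of weight $1$ or $2k+1$. Hence
$P_v\otimes\Q_2$ is generated under $\nu$ by the weight $2k+1$ part of $H$.
Likewise $\ker e_v$ consists of the $\xi$ such that no $\nu^i\xi$ has a
component of weight 1. An element of $E$ commutes with $\nu$ and with a
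power of Frobenius. So it commutes with $e_v$ and preserves the filtration
of $P_v\otimes\Q_2$.

\medskip
{\it Step 6: modulo 2, endomorphisms come from the sheaf.}
Let $E_0$ be the order in $E$ which preserves $H_0$, and let $\phi\in E_0$.
By Step 5, $\phi$ preserves each $P_v=e_vH_0$.

Let $s\in J$, and suppose that the residues of $\xi\in H_0$ vanish outside
$s$. Let $v$ be an admissible place at which $s$ is outer. By $(**)$, we
have $e_v\xi\in 2P_v$, and so $e_v\phi\xi\in 2P_v$. By $(**)$ again, the
residues of $\phi\xi$ are constant on the ordinary clusters of $v$. Apply
Lemma \ref{hilbert}(a) with $S_1\cup\{s\}$ in place of $S_1$. Since $\bF$
has no nonzero sections, the residues of $\phi\xi$ vanish outside $s$.

Using two different points $s$, we see that $\phi$ preserves the classes
with no residues. By \eqref{res}, $\phi$ therefore acts on residues through
endomorphisms $\phi_s$ of the stalks $\bF_s$. Since $\phi$ preserves $P_v$,
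they preserve the families of sum zero on each ordinary cluster. So the
family $(\phi_s)$ is flat. By Lemma \ref{hilbert}(a), there are
$\phi_+,\phi_-\in\End(\bF)$ such that $\phi_s$ is the stalk of $\phi_\eps$
for $s\in J_\eps$. As residues are injective on $P_v/2$, the endomorphism
$\phi$ acts on $P_C/2$ by $\phi_\eps$ for each cluster $C$ with
$J_C\subset J_\eps$.

We claim that $\phi_+=\phi_-$. Let $\iota\colon H_0\to H^1(Y,\bF)$ be
reduction modulo 2. Then $\iota(\phi\xi)=\phi_\eps\iota(\xi)$ whenever $\xi$
comes from $\Lambda_\eps+2\Lambda$. By (i) and (iii), $\phi_+-\phi_-$ kills
the image of $H^1_c(U_0,\bF)$ in $H^1(Y,\bF)$. Let $\Delta\subset Y(\C)$ be
a disc punctured only at the two branch points belonging to $g_1$ and $g_2$,
with boundary monodromies $\omega$, $\omega$, $\omega^{-2}$. None of these
has invariants on $\bF$. So $H^1_c(\Delta,\bF)\to H^1(\Delta,\bF)$ is an
isomorphism, and both groups are isomorphic to a stalk of $\bF$ as
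$\End(\bF)$-modules. That module is faithful, which proves the claim. Write
$\overline\phi=\phi_+=\phi_-$.

\medskip
{\it Step 7: conclusion.}
Let $u_+,u_-\in V/2$ span the invariant lines at $\lambda=1$ and
$\lambda=0$. They form a basis. On a cluster in $Z_\eps$, the subsheaf
$\cF^i/2$ is spanned over $\cO/2$ by the monomials divisible by
$u_\eps^{k-i}$. Since $\phi$ preserves the filtration of $P_v$, the element
$\overline\phi$ preserves both of these flags. They are opposite. So in
\eqref{endbar}, $\overline\phi$ is diagonal with respect to the monomials
$u_+^{k-i}u_-^i$, with entries $o_0,\ldots,o_k\in(\cO/2)^{\op}$.

Fix an ordinary cluster $C$ in $Z_+$. The block of $\phi$ from $P_C$ to
itself commutes with $\nu$. By the description of $\nu$ in Step 5, it
induces the same endomorphism of $H^1(C-J_C,j_!\cG)$ on every graded piece.
Hence $o_0=\cdots=o_k$.

Lift this common value to $o\in\cO^{\op}\subset E_0$. Then $\phi-o$ maps
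each $P_v$ into $2P_v$. By (ii), it maps $H_0$ into $2H_0$. We have shown
that $E_0=\cO^{\op}+2E_0$. By Nakayama's lemma, $E_0=\cO^{\op}$, and so
$E=A^{\op}\otimes\Q_2$.
\end{proof}

\section{Algebras for which the bounds are sharp}

Write $2n=m[L:\Q]$. The conditions \eqref{bounds} say that $m$ is an
integer, and that $m$ is even if $L$ is a totally real field. So Theorem
\ref{main} gives a complete answer for large $n$ whenever $\delta(G)=1$, or
$L$ is a totally real field and $\delta(G)$ divides 2.

\begin{corollary}\label{sharp}
Let $L$ be one of the following:

(a) a division algebra spanned over $\Q$ by a finite subgroup of $L^*$;

(b) a subfield of a cyclotomic field $\Q(\zeta)$ such that $\Q(\zeta)/L$ is
cyclic, where either $L$ is totally real or $[\Q(\zeta):L]$ is odd;

(c) the indefinite quaternion algebra over $\Q$ of discriminant 6.

Let $w\geq 2$. For all sufficiently large $n$, the algebra $L$ is the
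endomorphism algebra of a motive over $\Qb$ of weight $w$ with Hodge numbers
$(n,0,\ldots,0,n)$ if and only if $[L:\Q]$ divides $2n$ and $[F:\Q]$ divides
$n$.
\end{corollary}

Case (a) includes $\Q$, all cyclotomic fields, and the totally definite
quaternion algebras spanned by the binary dihedral groups (Type III). By
Amitsur \cite{Amitsur}, it also includes noncommutative algebras of Type IV.
Case (b) includes the fields $\Q(\zeta+\zeta^{-1})$ (Type I) and all abelian
fields whose conductor is a power of an odd prime. Case (c) is of Type II.

\begin{proof}
The conditions are necessary, as in \cite{Totaro}. Indeed, the Hodge
structure is an $L$-vector space, and each real embedding of $F$ occurs
equally often in its two Hodge components. For the converse we compute
$\delta(G)$.

In case (a), take $r=1$. Then $\delta(G)$ divides 2. If $L\neq\Q$, some
$g\in G$ has $g^2\neq 1$. Then $W^{g^2}=0$, and $\delta(G)=1$.

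In case (b), we may assume that $L\neq\Q$. Let $W=\Q(\zeta)$, and let $G$ be
generated by multiplication by $\zeta$ and by a generator $g$ of
$\Gal(\Q(\zeta)/L)$. This group spans $\End_L(W)$. Since $W^g=L$, the number
$\delta(G)$ divides 2. Since $W^{\zeta^2}=0$, it also divides
$r=[\Q(\zeta):L]$.

In case (c), $M_2(L)$ is the tensor product of the definite quaternion
algebras of discriminants 2 and 3. These are spanned by finite groups of
orders 24 and 12. Let $G$ be the image of their product, and let $g$ be the
tensor product of two elements of order 3. On the simple module of
$M_2(L)\otimes\C$, the element $g^2$ has a fixed space of dimension 2 out of
4. So $r-\dim_LW^{g^2}=1$, and $\delta(G)=1$.
\end{proof}

\end{document}
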